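\documentclass[12pt]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\catqot}{/\hskip-3pt/}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[subsection]
\newtheorem*{Main}{\sc Main Theorem}
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lem}[Thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

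\begin{document}

\title{A direct construction of the moduli space\\ of singular principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schmitt's theorem that semistable honest singular principal $G$-bundles on a complex projective manifold have a projective moduli space. The space is obtained in one step from a linear GIT problem. Neither moduli spaces of decorated sheaves nor instability flags are needed. The main observation is that a degenerate singular bundle has a non-zero radical, just as a degenerate quadratic form has, and that this radical destabilizes it.
\end{abstract}

\section{Introduction}

In \cite{Sch02} and \cite{Sch04}, Schmitt compactified the moduli spaces of principal bundles on a polarized projective manifold $(X,\Oh_X(1))$. The input is a reductive group $G$ with a faithful representation $\varrho\colon G\lra\SL(V)$. Put $r:=\dim V$ and, for a sheaf or vector space $\A$,
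$$
I(\A)=\bigoplus_{i\ge0}I_i(\A):=\Sym^*(V\otimes\A)^G .
$$
Let $\A$ be torsion free of rank $r$ with trivial determinant, and let $U$ be its locally free locus. An algebra homomorphism $\tau\colon I(\A)\lra\Oh_X$ gives a section of $\ul{\Hom}(V\otimes\Oh_U,\A^\vee_{|U})\catqot G$. One calls $(\A,\tau)$ an \emph{honest singular principal $G$-bundle} if this section lies in $\ul{\rm Isom}(V\otimes\Oh_U,\A^\vee_{|U})/G$. It then determines a principal $G$-bundle $\mathcal P(\A,\tau)$ inside the frame bundle of $\A^\vee_{|U}$.

For a one parameter subgroup $\la$, let $V_{<w}(\la)$ be the sum of its weight spaces in $V$ of weight less than $w$, and let $Q_G(\la)\subset G$ be the stabilizer of the resulting flag. A \emph{reduction} to $\la\colon\C^*\lra G$ is a section $\beta$ of $\mathcal P(\A,\tau)/Q_G(\la)$ over an open subset of $U$ whose complement in $X$ has codimension at least two. Over that subset, it turns $V_{<w}(\la)$ into a subbundle of $\A^\vee$. The annihilator of this subbundle extends to a saturated subsheaf $F^w_\beta\subset\A$. For a finite decreasing filtration $F=(F^w)_{w\in\Z}$ of $\A$, set
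$$
M(F):=\frac1r\sum_{w\in\Z}\bigl(P(\A)\rk F^w-r\,P(F^w)\bigr),
$$
where $P(\,\cdot\,)$ is the Hilbert polynomial. Then $(\A,\tau)$ is \emph{(semi)stable} if $M(F_\beta)\,(\succeq)\,0$ for all reductions $\beta$ to non-trivial one parameter subgroups of $G$. This is the definition of \cite{Sch04}: a subsheaf which carries the weight $\alpha_i$ there occurs $r\alpha_i$ times among the $F^w_\beta$.

A \emph{family} over a scheme $S$ consists of an $S$-flat coherent sheaf $\A_S$ on $S\times X$ and an algebra homomorphism $\tau_S\colon I(\A_S)\lra\Oh_{S\times X}$. Let $\ul{\rm M}(\varrho)^{\rm (s)s}_P$ be the functor of isomorphism classes of families whose members are (semi)stable honest singular principal $G$-bundles with Hilbert polynomial $P$. We will give a new proof of the following result.

\begin{Main}[Schmitt \cite{Sch04}]
There are a projective scheme $\mathcal M(\varrho)^{\rm ss}_P$, an open subscheme $\mathcal M(\varrho)^{\rm s}_P$ of it, and natural transformations
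$\vartheta^{\rm (s)s}\colon\ul{\rm M}(\varrho)^{\rm (s)s}_P\lra h_{\mathcal M(\varrho)^{\rm (s)s}_P}$, such that:
\begin{enumerate}
\item[\rm 1.] Any natural transformation $\ul{\rm M}(\varrho)^{\rm ss}_P\lra h_Y$, $Y$ a scheme, equals $h(\psi)\circ\vartheta^{\rm ss}$ for a unique morphism $\psi\colon\mathcal M(\varrho)^{\rm ss}_P\lra Y$.
\item[\rm 2.] Via $\vartheta^{\rm s}$, the functor $\ul{\rm M}(\varrho)^{\rm s}_P$ has $\mathcal M(\varrho)^{\rm s}_P$ as its coarse moduli space.
\end{enumerate}
\end{Main}

The proof in \cite{Sch04} starts from the projective moduli spaces of decorated sheaves (\cite{GS}, \cite{SchU}). It reaches them through an auxiliary representation and a finite extension of $G$, and it controls the boundary with Kempf's instability flag as refined by Ramanan and Ramanathan \cite{RR}. The case of the adjoint representation is due to G\'omez and Sols \cite{GS2}. The later constructions in arbitrary characteristic \cite{GLSS} and on singular varieties \cite{Langer} also begin with a larger moduli space, depending on a polynomial $\delta$, and then prove a separate semistable reduction theorem. G\'omez, Fernandez Herrero, and Zamora \cite{GFZ} avoid GIT. They obtain a proper good moduli space from the theory of $\Theta$-stratifications and the existence criteria for moduli spaces of algebraic stacks.

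We view $\tau$ as a collection of multilinear forms on $\A$ and call a filtration \emph{admissible} if these forms vanish in positive weight. The proof rests on three observations.
\begin{itemize}
\item The filtrations $F_\beta$ are exactly the admissible filtrations of total weight zero. The Harder--Narasimhan filtration is one of them, and this gives boundedness.
\item If $\tau$ is not honest, its forms have a non-zero common kernel, the \emph{radical}. If $\A$ is Mumford-semistable, the radical has degree zero. This replaces the theory of the instability flag.
\item In a suitable representation of $\GL(H^0(\A(n)))\times\C^*$, admissibility is the condition for a limit to exist. One application of King's criterion then identifies the (semi)stable points and excludes the degenerate ones. Projectivity follows.
\end{itemize}
Apart from basic material such as Quot schemes and quotients by reductive groups, we quote only King's criterion and four textbook results on torsion free sheaves. They are stated in Section~\ref{Prelim}. No result on moduli of sheaves, decorated sheaves, or principal bundles is assumed.

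\begin{Rem*}
Several ingredients are borrowed.

i) The GIT set-up combines Gieseker's space \cite{Gie} with the parameter space of \cite{Sch02}. Our number $\eps$ plays the part of $\delta(n)/P(n)$ in \cite{GS} and \cite{SchU}, and the reduction to bounded weights (Lemma~\ref{cones}) also comes from those papers. The estimates in Lemma~\ref{choice} follow Simpson \cite{Si} and \cite{GS}. The extension of sheaves in Proposition~\ref{finite} goes back to Langton \cite{Langton} and Simpson.

ii) Proposition~\ref{character} is a form of the characterization of reductions in \cite{Sch04}, which is derived there from a result of Kraft and Kuttler. For its Tannakian version, see \cite{Saa}, IV.2, and \cite{Kisin}, \S1.4. We give a direct Lie algebra proof. Obtaining a reduction from the Harder--Narasimhan filtration by means of the tensor product theorem is a classical idea (\cite{AB}, \S10).

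iii) For quadratic forms, the kernel is used in \cite{GS}, \S5. We are not aware of an earlier use of the radical for general $G$ and $\varrho$.
\end{Rem*}

\section*{Conventions}

Schemes are of finite type over $\C$. The group $G$ need not be connected. The manifold $X$ is connected of dimension $d\ge1$, with function field $K$, and $k$ is an algebraic closure of $K$. We write $\A_K$ for the generic fibre of a torsion free sheaf $\A$ and identify its subspaces with the saturated subsheaves of $\A$. An open subset is \emph{big} if its complement has codimension at least two. Polynomials are ordered by their values at large arguments. The symbols $(\ge)$ and $(\succeq)$ denote the weak inequality for ``semistable'' and the strict one for ``stable''.

Passing to a power of $\Oh_X(1)$ only rescales the variable in Hilbert polynomials, so we take $\Oh_X(1)$ very ample, of degree $D$. We may assume that $P$ belongs to a sheaf of rank $r$ and degree zero, since otherwise there is nothing to prove. Every sheaf with Hilbert polynomial $P$ then has this rank and degree.

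\section{Preliminaries}\label{Prelim}

\subsection{Geometric Invariant Theory}

Let a reductive group $\Gamma$ act linearly on a vector space $W$, with finite kernel and with $\C[W]^\Gamma=\C$. Fix a character $\chi$. Call $x\in W$ \emph{(semi)stable} if $\langle\chi,\la\rangle\,(\ge)\,0$ for every non-trivial one parameter subgroup $\la$ of $\Gamma$ for which $\lim_{z\to0}\la(z)\cdot x$ exists.

\begin{Thm}[King \cite{King}, \S2, in particular Proposition 2.5]\label{king}
The sets $W^{\rm (s)s}$ of (semi)stable points are open, and there is a good quotient $W^{\rm ss}\lra W^{\rm ss}\catqot\Gamma$ onto a projective scheme. The set $W^{\rm s}$ is the preimage of an open subset of the quotient, and its points have finite stabilizers.
\end{Thm}

We will combine this with the following standard fact.

\begin{Lem}\label{quotient}
If $\iota\colon Z\lra W^{\rm ss}$ is finite and $\Gamma$-equivariant, then $Z$ has a projective good quotient. It restricts to a geometric quotient of $\iota^{-1}(W^{\rm s})$ onto an open subscheme.
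\end{Lem}

\begin{proof}
The morphism $\pi\colon Z\lra W^{\rm ss}\catqot\Gamma$ is affine, so $\ul{\rm Spec}\,(\pi_*\Oh_Z)^\Gamma$ is a good quotient. It is finite over $W^{\rm ss}\catqot\Gamma$, because the invariants of a finite module are finite over the ring of invariants. The set $\iota^{-1}(W^{\rm s})$ is the preimage of an open subscheme. All its orbits have dimension $\dim\Gamma$, so they are closed in it.
\end{proof}

\subsection{Torsion Free Sheaves}

We use the following results on torsion free sheaves on $X$.
\begin{enumerate}
\item[(S1)] (Maruyama; \cite{HL}, Theorem 3.3.7.) The sheaves with a fixed Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family.
\item[(S2)] (Grothendieck; \cite{HL}, Lemma 1.7.9.) In the members of a bounded family, the saturated subsheaves with slope bounded below form a bounded family.
\item[(S3)] (Le Potier--Simpson; \cite{HL}, Theorem 3.3.1.) There is a constant $C_0$ such that every Mumford-semistable sheaf $\E$ of rank at most $r$ satisfies, for all $n$,
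$$
h^0(\E(n))\le\rk\E\cdot\frac{D}{d!}\cdot\max\Bigl\{0,\ n+\frac{\mu(\E)}{D}+C_0\Bigr\}^d .
$$
\item[(S4)] (\cite{HL}, Theorem 3.1.4.) Modulo torsion, a tensor product of Mumford-semistable sheaves is Mumford-semistable.
\end{enumerate}
Applying (S4) to the Harder--Narasimhan factors of non-zero torsion free sheaves $\E_1,\dots,\E_i$, we find
\begin{equation}\label{tensor}
\mu_{\min}(\E_1)+\dots+\mu_{\min}(\E_i)>0\quad\Longrightarrow\quad\Hom(\E_1\otimes\dots\otimes\E_i,\Oh_X)=0 .
\end{equation}

\section{Admissible Filtrations}

\subsection{Definition and Elementary Properties}

Let $\mathcal R$ denote the Reynolds operator of $G$. It makes $I(\A)$ a functorial direct summand of $\Sym^*(V\otimes\A)$. Thus $I$ preserves surjections and commutes with base change.

A \emph{pair} $(\A,\tau)$ consists of a torsion free sheaf $\A$ of rank $r$ and degree zero and an arbitrary algebra homomorphism $\tau\colon I(\A)\lra\Oh_X$. Fix a basis $b_1,\dots,b_r$ of $V$. Since $G\subset\SL(V)$, there is a natural map
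$$
\det\colon{\textstyle\bigwedge^r}\A\lra I_r(\A),\qquad a_1\wedge\dots\wedge a_r\longmapsto\det(b_i\otimes a_j).
$$
The composition $\tau\circ\det$ induces a homomorphism $\det\A\lra\Oh_X$ of line bundles of degree zero, which is either zero or an isomorphism. Hence $(\A,\tau)$ is an honest singular principal $G$-bundle if and only if $\tau\circ\det\ne0$. We then call the pair \emph{honest}.

The \emph{forms} of a pair are the homomorphisms
$$
\varphi_v\colon\A^{\otimes i}\lra\Oh_X,\qquad \varphi_v(a_1,\dots,a_i):=\tau\bigl(\mathcal R\bigl((v_1\otimes a_1)\cdots(v_i\otimes a_i)\bigr)\bigr),
$$
for $i\ge1$ and $v=(v_1,\dots,v_i)\in V^i$. Permuting the arguments of a form yields another form.

Filtrations $F$ of a vector space are decreasing, indexed by $\Z$, exhaustive, and separated. An \emph{adapted basis} is a basis $e_1,e_2,\dots$ together with \emph{weights} $w_1\ge w_2\ge\cdots$, such that $F^w=\langle e_j\mid w_j\ge w\rangle$. We set $\wt(F):=\sum w_j$ and call $F$ \emph{trivial} if all the weights are zero. A filtration of $\A$ is a filtration of $\A_K$. By Riemann--Roch,
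\begin{equation}\label{leading}
M(F)=-\Bigl(\sum_w\deg F^w\Bigr)\frac{x^{d-1}}{(d-1)!}+\text{lower order terms}.
\end{equation}
We call $F$ \emph{admissible} if every form satisfies
$$
\varphi_v(F^{u_1},\dots,F^{u_i})=0\qquad\text{whenever }u_1+\dots+u_i>0 .
$$
An adapted basis grades $I(\A_K)$ by weight, $v\otimes e_j$ having weight $w_j$. Admissibility says that $\tau$ kills the homogeneous elements of positive weight. This may equally be tested over $k$.

\begin{Lem}\label{cones}
There is an integer $c\ge1$, depending only on $\varrho$, with the following property. Call a filtration of a pair \emph{elementary} if it is admissible, non-trivial, and has all its weights in $[-c,c]$. For every non-trivial admissible filtration $F$, there are elementary filtrations $F_1,\dots,F_l$, $l\ge1$, and real numbers $\alpha_\nu>0$, such that
$$
\wt(F)=\sum_\nu\alpha_\nu\wt(F_\nu)\qquad\text{and}\qquad\sum_wf(F^w)=\sum_\nu\alpha_\nu\sum_wf(F_\nu^w).
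$$
Here $f$ is any function from the saturated subsheaves to a real vector space with $f(0)=f(\A)=0$.
\end{Lem}

\begin{proof}
Choose finitely many generators $g$ of the algebra $I(\C^r)$, each homogeneous of some multidegree $m_g\in\Z^r$. For a set $J$ of these generators, we have the rational polyhedral cone
$$
\sigma_J:=\bigl\{\,\ul w\in\R^r\mid w_1\ge\dots\ge w_r,\ \langle m_g,\ul w\rangle\le0\text{ for }g\in J\,\bigr\}.
$$
Choose $c$ so that each $\sigma_J$ is generated by non-zero integral vectors in $[-c,c]^r$.

Now fix a basis $e_1,\dots,e_r$ adapted to $F$. It identifies $I(\A_K)$ with $I(\C^r)\otimes K$. Let $J:=\{g\mid\tau(g)\ne0\}$. Integral weights $w_1\ge\dots\ge w_r$ on this basis define an admissible filtration exactly when $\ul w\in\sigma_J$. Write the weight vector of $F$ as a positive combination of some of the chosen generators of $\sigma_J$. The formulae follow, because $\sum w_j$ and
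$$
\sum_wf(F^w)=\sum_{j<r}(w_j-w_{j+1})\,f\bigl(\langle e_1,\dots,e_j\rangle\bigr)
$$
are linear in $\ul w$.
\end{proof}

\subsection{Characterization of Reductions}

\begin{Prop}\label{character}
Let $(\A,\tau)$ be honest. Every admissible filtration has $\wt(F)\le0$. The admissible filtrations with $\wt(F)=0$ are precisely the filtrations $F_\beta$ of reductions to one parameter subgroups of $G$.
\end{Prop}

\begin{proof}
We first work over $k$. A $k$-valued point of $\mathcal P:=\mathcal P(\A,\tau)$ over the generic point of $X$ identifies $\A_K\otimes k$ with $V_k^\vee$. It identifies $\tau$ with the image $o$ of the identity in $\End(V_k)\catqot G_k$. The group $\GL(V_k)$ acts on this variety from the left, and the open subset $\{\det\ne0\}$ is the orbit $\GL(V_k)/G_k$ of $o$.

Given $F$, choose a one parameter subgroup $\la$ of $\GL(V_k)$ such that $F^w$ is the annihilator of $V_{<w}(\la)$ for all $w$. An invariant $g$ of weight $u$ satisfies $g(\la(z)o)=z^ug(o)$. So $F$ is admissible if and only if
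$$
o':=\lim_{z\to\infty}\la(z)\,o
$$
exists. As $\det(\la(z)o)=z^{\wt(F)}$, this forces $\wt(F)\le0$. If $F=F_\beta$, we choose the point of $\mathcal P$ above $\beta$ and may then take $\la$ in $G$. Thus $\la$ fixes $o$, and $F$ is admissible with $\wt(F)=0$.

Conversely, suppose that $o'$ exists and $\wt(F)=0$. Then $\det(o')=1$, so that $o'\in\GL(V_k)/G_k$. Let $\mathfrak g\subset\End(V_k)$ be the Lie algebra of $G_k$. On a homogeneous space, the Lie algebra of the stabilizer defines a morphism to a Grassmannian. Hence the stabilizer of $o'$ has Lie algebra $\lim_{z\to\infty}\Ad(\la(z))\mathfrak g$. This limit is spanned by the components of highest $\la$-weight of the elements of $\mathfrak g$. Since $\la$ fixes $o'$, it contains $h:=d\la(1)$, which has weight zero. We conclude that there is an element
$$
h'=h+(\text{terms of negative weight})\ \in\ \mathfrak g .
$$
The endomorphism $h'$ preserves each $V_{<w}(\la)$ and acts on $V_{<w+1}(\la)/V_{<w}(\la)$ as the scalar $w$. It is therefore diagonalizable with integral eigenvalues, and $h'=d\la'(1)$ for a one parameter subgroup $\la'$ with $V_{<w}(\la')=V_{<w}(\la)$ for all $w$. In characteristic zero, $h'\in\mathfrak g$ implies that $\la'$ lies in $G_k$.

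Some $G(k)$-conjugate of $\la'$ lies in a maximal torus defined over $\C$. After changing the point of $\mathcal P$, we may thus assume that $\la'$ is a one parameter subgroup of $G$. Over a big open subset, $F$ defines a section of a flag bundle of $\A^\vee$. We have shown that this section maps the generic point into the closed subscheme $\mathcal P/Q_G(\la')$. It therefore factors through this subscheme and is a reduction $\beta$ with $F=F_\beta$.
\end{proof}

Since $\varrho$ is faithful, we see that \emph{an honest pair is (semi)stable if and only if $M(F)\,(\succeq)\,0$ for all non-trivial admissible filtrations with $\wt(F)=0$.}

\section{Analysis of Semistability}

\subsection{Mumford Semistability and the Radical}

\begin{Prop}\label{mumford}
If $(\A,\tau)$ is honest and semistable, then $\A$ is Mumford-semistable.
\end{Prop}

\begin{proof}
Let $F$ be the Harder--Narasimhan filtration, the factor of slope $\mu$ being given the integral weight $r!\,\mu$. Then $\mu_{\min}(F^w)\ge w/r!$ whenever $F^w\ne0$, so $F$ is admissible by (\ref{tensor}). Moreover, $\wt(F)=r!\deg\A=0$. If $\A$ were not Mumford-semistable, $F$ would have proper non-zero steps, all of positive degree. By (\ref{leading}), we would get $M(F)\prec0$.
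\end{proof}

The \emph{radical} of a pair is the saturated subsheaf $\N\subset\A$ with
$$
\N_K=\bigl\{\,a\in\A_K\mid\varphi_v(a,\,\cdot\,,\dots,\,\cdot\,)=0\text{ for every form }\varphi_v\,\bigr\}.
$$

\begin{Prop}\label{radical}
{\rm i)} If $(\A,\tau)$ is not honest, then $\N\ne0$.

{\rm ii)} If $\A$ is Mumford-semistable, then $\deg\N=0$.
\end{Prop}

\begin{proof}
Ad i). Put $E:=\A_K\otimes k$. The quotient map $\Hom(E,V_k^\vee)\lra{\rm Spec}\,I(E)$ is surjective. So, over $k$, $\tau$ is evaluation at some linear map $p\colon E\lra V_k^\vee$. Since $\tau\circ\det=0$, we have $\ker p\ne0$. For $a_1,\dots,a_i\in E$, the map $v_1\otimes\dots\otimes v_i\longmapsto\prod(v_j\otimes a_j)$ is $G$-equivariant and thus commutes with $\mathcal R$. This gives
$$
\varphi_v(a_1,\dots,a_i)=\bigl\langle\,\mathcal R(v_1\otimes\dots\otimes v_i),\ p(a_1)\otimes\dots\otimes p(a_i)\,\bigr\rangle .
$$
Hence $\ker p$ satisfies the $K$-linear equations which define $\N_K$, that is, $\ker p\subset\N_K\otimes k$.

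Ad ii). We have $\deg\N\le0$, and all forms descend to $\E:=\A/\N$. Suppose $\deg\N<0$. Then the maximal destabilizing subsheaf $\E'\subset\E$ has positive slope, while $\mu_{\min}(\E)\ge0$. By (\ref{tensor}), all forms vanish on $\E'\otimes\E\otimes\dots\otimes\E$. This contradicts the definition of $\N$.
\end{proof}

\subsection{The Choice of the Twist}

For a large integer $n$ and a torsion free sheaf $\E$, put
$$
N:=P(n),\qquad\eps:=n^{-3/2},\qquad e(\E):=\frac{h^0(\E(n))}{N}-\frac{\rk\E}{r}.
$$
The number $\eps$ separates the effect of the degree on $e$, which has order $n^{-1}$, from that of the lower coefficients of the Hilbert polynomial, which is $O(n^{-2})$.

\begin{Lem}\label{choice}
There is a bounded family $\mathfrak B$ of torsion free sheaves with Hilbert polynomial $P$, containing the Mumford-semistable ones, such that the following holds for $n\gg0$.
\begin{enumerate}
\item[\rm i)] A torsion free sheaf $\A\notin\mathfrak B$ with Hilbert polynomial $P$ has a torsion free quotient $\E$ with $e(\E)<-\eps$.
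\item[\rm ii)] Let $\B$ be a saturated subsheaf of $\A\in\mathfrak B$. If $\deg\B>0$, then $e(\B)>\eps$. If $\deg\B<0$, then $e(\B)<-\eps$.
\item[\rm iii)] If instead $\deg\B=0$, then $|e(\B)|<\eps/(2rc)$, and $\B(n)$ is globally generated without higher cohomology. This applies in particular to $\B=\A$.
\item[\rm iv)] Let $F$ be a filtration of $\A\in\mathfrak B$ with weights in $[-c,c]$ and all steps of degree zero. Then the number $M(F)(n)$ has the same sign as the polynomial $M(F)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $a:=d/(rD)$. Divide (S3) by $P(n)$ and expand in $1/n$. We find a constant $b>0$ such that, for every real $\xi$ and all $n\ge n(\xi)$,
\begin{equation}\label{LPS}
e(\E)\le\rk\E\cdot\frac{a\xi+b}{n}\quad\text{if $\E$ is Mumford-semistable, $\rk\E\le r$, and $\mu(\E)\le\xi$.}
\end{equation}
Choose $C_1,C_2>0$ with
$$
b-aC_1\le-1\qquad\text{and}\qquad r(arC_1+b)+b-aC_2\le-1 .
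$$
Define $\mathfrak B$ by the condition $\mu_{\min}\ge-C_1$. Its members have $\mu_{\max}\le rC_1$, so it is bounded by (S1). For i), apply (\ref{LPS}) with $\xi=-C_1$ to the last Harder--Narasimhan factor of $\A$.

Let $\B\subset\A\in\mathfrak B$ have $\mu(\B)\le-C_2$. Its last Harder--Narasimhan factor has slope at most $-C_2$, and the others have slope at most $rC_1$. Since $e$ is subadditive in exact sequences, (\ref{LPS}) yields $e(\B)\le-1/n<-\eps$.

The remaining saturated subsheaves $\B$ form a bounded family, by (S2). They have finitely many Hilbert polynomials, and for $n\gg0$ all the $\B(n)$ are globally generated without higher cohomology. Riemann--Roch then gives, uniformly in $\B$,
$$
e(\B)=\frac{a\deg\B}{n}+O(n^{-2}).
$$
As degrees are integers, ii) and iii) follow. Finally, only finitely many polynomials $M(F)$ occur in iv).
\end{proof}

We fix such an $n$ with $N>r$. We take it to be a square greater than one, so that $\theta:=1-\eps$ is a positive rational number.

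\subsection{Comparison with GIT Semistability}

Let $H:=\C^N$, and choose $s\ge r$ such that $I(H)$ is generated in degrees at most $s$. Define $W:=W'\oplus W''$ by
$$
W':=\bigoplus_{i=1}^s\Hom\bigl(I_i(H),H^0(\Oh_X(in))\bigr),\qquad W'':=\Hom\bigl({\textstyle\bigwedge^r}H,H^0(\Oh_X(rn))\bigr).
$$
The group $\Gamma:=\GL(H)\times\C^*$ acts by $(g,t)\cdot(y,T):=(y\circ g^{-1},\,t\cdot T\circ g^{-1})$. The kernel is finite, because $\bigwedge^rH\subset I_r(H)$. The scalars in $\GL(H)$ contract $W$ to the origin, so $\C[W]^\Gamma=\C$. We use the character
$$
\chi(g,t):=t^{\,l\theta N}\det(g)^{-lr},
$$
where $l$ is a sufficiently divisible positive integer.

A \emph{framed pair} $(\A,\tau,q,\omega)$ is a pair with Hilbert polynomial $P$, together with homomorphisms $q\colon H\otimes\Oh_X(-n)\lra\A$ and $\omega\colon\bigwedge^r\A\lra\Oh_X$ with $\omega\circ\bigwedge^rq\ne0$. Thus $q$ is generically surjective, but it need not be surjective, and $\tau$ need not be honest. A framed pair defines the point
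$$
(y,T):=\bigl(\tau\circ I(q),\ \omega\circ{\textstyle\bigwedge^r}q\bigr)\in W .
$$
Trivialize $\Oh_X(1)$ at the generic point. Then a filtration $H^\bullet$ of $H$ \emph{induces} the filtration $F^w:=K\cdot q(H^w)$ of $\A$.

\begin{Lem}\label{numerical}
The point $(y,T)$ is (semi)stable if and only if
$$
\Delta(H^\bullet):=\theta\,\frac{\wt(F)}{r}-\frac{\wt(H^\bullet)}{N}\ (\ge)\ 0
$$
for every non-trivial filtration $H^\bullet$ whose induced filtration $F$ is admissible.
\end{Lem}

\begin{proof}
A one parameter subgroup $(\la(z),z^m)$ of $\Gamma$ consists of a grading $H=\bigoplus H_u$ and an integer $m$. Put $H^w:=\bigoplus_{u\ge w}H_u$. Every filtration arises in this way.

The limit of $y$ for $z\to0$ exists if and only if $\tau\circ I(q)$ kills the elements of positive weight in degrees at most $s$, or equivalently in all degrees. The weight $u$ part of $I(H)$ is spanned by the elements $\mathcal R(\prod v_j\otimes h_j)$, with $h_j$ homogeneous of weights adding up to $u$. Such an element is mapped to $\varphi_v(q(h_1),\dots,q(h_i))$. So the limit of $y$ exists if and only if $F$ is admissible.

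The largest weight in $\bigwedge^rH$ on which $T$ does not vanish is $\wt(F)$. It is attained by homogeneous elements whose images form an adapted basis of $\A_K$. So the limit of $T$ exists if and only if $m\ge\wt(F)$.

The pairing with $\chi$ is a positive multiple of $\theta m/r-\wt(H^\bullet)/N$. For non-trivial $\la$, the minimum of this expression over $m\ge\wt(F)$ is $\Delta(H^\bullet)$. For trivial $\la$, only $m>0$ has to be considered, and the pairing is positive.
\end{proof}

\begin{Thm}\label{comparison}
The point of a framed pair $(\A,\tau,q,\omega)$ is (semi)stable if and only if $(\A,\tau)$ is honest and (semi)stable and $q$ induces an isomorphism $H\cong H^0(\A(n))$.
\end{Thm}

\begin{proof}
\emph{Step 1. If the point is semistable, then $H\cong H^0(\A(n))$, the sheaf $\A$ is Mumford-semistable, and the pair is honest.}

For a saturated subsheaf $\B\subset\A$, let $H_\B\subset H$ be the preimage of $H^0(\B(n))$. It generates a subsheaf of rank at most $\rk\B$. Give $H_\B$ the weight $0$ and $H/H_\B$ the weight $-1$. The induced filtration has no positive weights, so it is admissible. Lemma~\ref{numerical} gives
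\begin{equation}\label{test1}
\frac{\dim(H/H_\B)}{N}\ \ge\ \theta\,\frac{\rk(\A/\B)}{r}.
\end{equation}
If $\B$ lies in the radical $\N$, the weights $1$ and $0$ also induce an admissible filtration. Hence
\begin{equation}\label{test2}
\frac{\dim H_\B}{N}\ \le\ \theta\,\frac{\rk\B}{r}\qquad\text{for }\B\subset\N .
\end{equation}
(Both inequalities also hold when the filtration of $H$ is trivial, since then $\Delta=0$.)

As $H/H_\B$ injects into $H^0((\A/\B)(n))$, inequality (\ref{test1}) shows $e(\A/\B)\ge-\eps$ for all $\B$. By Lemma~\ref{choice}, i) and iii), we have $\A\in\mathfrak B$ and $h^0(\A(n))=N$. Inequality (\ref{test2}) for $\B=0$ says that $H\lra H^0(\A(n))$ is injective, so it is bijective.

Now $H_\B=H^0(\B(n))$, and (\ref{test1}) gives $e(\B)\le\eps$ for all $\B$. By Lemma~\ref{choice}, ii), $\A$ is Mumford-semistable. If the pair were not honest, $\N$ would be non-zero of degree zero, by Proposition~\ref{radical}. Then (\ref{test2}) would give $e(\N)\le-\eps/r$, contradicting Lemma~\ref{choice}, iii).

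\medskip
\emph{Step 2. The two conditions agree.}

By Step 1 and Proposition~\ref{mumford}, either side of the asserted equivalence implies that $H=H^0(\A(n))$, that $\A$ is Mumford-semistable, and that the pair is honest. We assume these properties from now on. Every admissible filtration then has $\wt(F)\le0$, by Proposition~\ref{character}, and $\deg F^w\le0$ for all $w$. Call an elementary filtration \emph{critical} if all these inequalities are equalities. We show that both sides are equivalent to
\begin{equation}\label{critical}
M(F)\ (\succeq)\ 0\qquad\text{for all critical filtrations }F .
\end{equation}

(Semi)stability of the pair implies (\ref{critical}), by Proposition~\ref{character}. For the converse, let $F$ be non-trivial and admissible with $\wt(F)=0$. The filtrations $F_\nu$ of Lemma~\ref{cones} all have $\wt(F_\nu)=0$, and $M(F)=\sum\alpha_\nu M(F_\nu)$. A non-critical $F_\nu$ has a step of negative degree, so $M(F_\nu)\succ0$ by (\ref{leading}). Thus (\ref{critical}) implies $M(F)\,(\succeq)\,0$.

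We turn to the point $(y,T)$. If $H^\bullet$ induces $F$, then $H^w\subset H^0(F^w(n))$, and
$$
\frac{\wt(H^\bullet)}{N}-\frac{\wt(F)}{r}=\sum_w\Bigl(\frac{\dim H^w}{N}-\frac{\rk F^w}{r}\Bigr).
$$
Therefore
\begin{equation}\label{Phi}
\Delta(H^\bullet)\ \ge\ \Phi(F):=-\frac{\eps}{r}\wt(F)-\sum_we(F^w),
\end{equation}
with equality if and only if $H^w=H^0(F^w(n))$ for all $w$. For an elementary filtration $F$, Lemma~\ref{choice} determines the sign of $\Phi(F)$:
\begin{itemize}
\item If $F$ is critical, then $\Phi(F)=M(F)(n)/N$, and this has the sign of $M(F)$.
\item If $F$ is not critical, then $\Phi(F)>0$. Indeed, there are at most $2c$ indices with $F^w\ne0,\A$. So the steps of degree zero together contribute less than $\eps/r$ in absolute value. All other summands of $\Phi(F)$ are non-negative, and one of them is at least $\eps/r$.
\end{itemize}

Suppose the point is (semi)stable and $F$ is critical. The sheaves $F^w(n)$ are globally generated, so $F$ is induced by the non-trivial filtration $H^w:=H^0(F^w(n))$. Then $\Phi(F)=\Delta(H^\bullet)\,(\ge)\,0$, which proves (\ref{critical}).

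Conversely, (\ref{critical}) gives $\Phi(F)\,(\ge)\,0$ for all elementary filrations. By Lemma~\ref{cones}, the same holds for all non-trivial admissible ones. Let $H^\bullet$ be non-trivial with admissible induced filtration $F$. If $F$ is non-trivial, (\ref{Phi}) gives $\Delta(H^\bullet)\,(\ge)\,0$. If $F$ is trivial, then $\Phi(F)=0$ and (\ref{Phi}) is strict. By Lemma~\ref{numerical}, the point is (semi)stable.
\end{proof}

\section{Semistable Reduction}

\subsection{The Parameter Space}

Let $\mathfrak Q$ be the open subscheme of the Quot scheme which parameterizes the torsion free quotients $q\colon H\otimes\Oh_X(-n)\lra\A$ with Hilbert polynomial $P$, such that $\A(n)$ has no higher cohomology and $H\cong H^0(\A(n))$. On $(\mathfrak Q\times W')\times X$, the universal $q$ and $y$ define algebra homomorphisms
\begin{equation}\label{factor}
I(\A)\ \longleftarrow\ \Sym^*\Bigl(\bigoplus_{i=1}^sI_i(H)\otimes\Oh(-in)\Bigr)\ \lra\ \Oh .
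\end{equation}
The left one is surjective. The condition that the right one factor through it defines a closed subscheme of $\mathfrak Q\times W'$. Indeed, over an affine open subset $S$, the kernel of the left map is generated by images of sheaves $\Oh(-m)$, $m\in\Z$. A homomorphism $\Oh(-m)\lra\Oh$ is an element of $\Oh(S)\otimes H^0(\Oh_X(m))$, and its coefficients are the required equations.

Inside this closed subscheme, let $\mathfrak Y$ be the open subscheme where $y\circ\det\in W''$ is non-zero. By construction, $\mathfrak Y$ represents the families in $\mathfrak Q$ together with a fibrewise honest homomorphism $\tau$. The group $\Gamma$ acts on $\mathfrak Y\times\C^*$ factor by factor, and
$$
\iota\colon\mathfrak Y\times\C^*\lra W,\qquad(q,y,t)\longmapsto(y,\ t\cdot y\circ\det),
$$
is equivariant. It assigns to $(q,y,t)$ the point of the framed pair with $\omega=t\cdot\tau\circ\det$. By Theorem~\ref{comparison},
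$$
\iota^{-1}(W^{\rm (s)s})=\mathfrak Y^{\rm (s)s}\times\C^*,
$$
where $\mathfrak Y^{\rm (s)s}$ is the locus of (semi)stable honest singular principal $G$-bundles. In particular, these loci are open.

\begin{Prop}\label{finite}
The morphism $\iota\colon\mathfrak Y^{\rm ss}\times\C^*\lra W^{\rm ss}$ is finite.
\end{Prop}

\begin{proof}
It is injective on closed points. Indeed, $T$ gives the Pl\"ucker coordinates of the quotient $H\otimes K\lra\A_K$. This quotient determines $q$, because $\A$ is torsion free, and $(y,T)$ determines $t$.

It remains to prove properness, which may be tested on smooth curves. Let $C$ be a smooth affine curve, $0\in C$ a point cut out by a function $u$, and $C^\circ:=C\setminus\{0\}$. Suppose we are given a morphism $C^\circ\lra\mathfrak Y^{\rm ss}\times\C^*$ whose composition with $\iota$ extends to $(y,T)\colon C\lra W^{\rm ss}$. We have to extend it to $C$.

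Let $\A^\circ$ be the sheaf on $C^\circ\times X$, and let $j\colon C^\circ\times X\lra C\times X$ be the inclusion. Let $\E$ be the image of $H\otimes\Oh(-n)\lra j_*\A^\circ$. It is coherent and torsion free. Put
$$
\A_C:=\E^{\vee\vee}\cap j_*\A^\circ\ \subset\ j_*\bigl((\A^\circ)^{\vee\vee}\bigr).
$$
This coherent sheaf extends $\A^\circ$ and has no $u$-torsion. So it is flat over $C$, and $\A_0:=\A_C/u\A_C$ has Hilbert polynomial $P$. Since $u$ is invertible on $j_*\A^\circ$, the sheaf $\A_0$ embeds into $\E^{\vee\vee}/u\E^{\vee\vee}$. The latter is torsion free on $X$, because $\E^{\vee\vee}$ is locally the kernel of a map of free modules. Thus $\A_0$ is torsion free.

The maps given by $y$, as in (\ref{factor}), and by $T$ factor through $I(\E)$ and $\bigwedge^r\E$, respectively, because they do so over $C^\circ$ and their target $\Oh_{C\times X}$ is torsion free. The sheaves $\E\subset\A_C$ agree on a big open subset of the smooth variety $C\times X$. So these maps extend to
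$$
\tau_C\colon I(\A_C)\lra\Oh_{C\times X}\qquad\text{and}\qquad\omega_C\colon{\textstyle\bigwedge^r}\A_C\lra\Oh_{C\times X}.
$$
We have $T(0)\ne0$, since otherwise the one parameter subgroup $(1,z^{-1})$ would destabilize $(y(0),T(0))$. Hence the fibre over $0$ is a framed pair, and its point $(y(0),T(0))$ is semistable.

By Theorem~\ref{comparison}, $(\A_0,\tau_0)$ is honest and semistable, and $H\cong H^0(\A_0(n))$. By Proposition~\ref{mumford} and Lemma~\ref{choice}, iii), $\A_0(n)$ is globally generated without higher cohomology. Nakayama's lemma shows that $H\otimes\Oh(-n)\lra\A_C$ is surjective, and we obtain a morphism $C\lra\mathfrak Y^{\rm ss}$. Finally, $T=t\cdot y\circ\det$ on $C^\circ$, and neither $T$ nor $y\circ\det$ vanishes at $0$. So $t$ extends to a unit on $C$.
\end{proof}

\subsection{The Proof of the Main Theorem}

By Proposition~\ref{finite} and Lemma~\ref{quotient}, the good quotient
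$$
\mathcal M(\varrho)^{\rm ss}_P:=(\mathfrak Y^{\rm ss}\times\C^*)\catqot\Gamma
$$
exists and is projective. It contains the geometric quotient $\mathcal M(\varrho)^{\rm s}_P:=(\mathfrak Y^{\rm s}\times\C^*)/\Gamma$ as an open subscheme. The second factor of $\Gamma$ acts only on $\C^*$, by translation. Hence $\mathcal M(\varrho)^{\rm (s)s}_P$ is a categorical quotient of $\mathfrak Y^{\rm (s)s}$ by $\GL(H)$, and the closed points of $\mathcal M(\varrho)^{\rm s}_P$ are the $\GL(H)$-orbits in $\mathfrak Y^{\rm s}$.

Let $(\A_S,\tau_S)$ be a family of (semi)stable honest singular principal $G$-bundles with Hilbert polynomial $P$. By Proposition~\ref{mumford} and Lemma~\ref{choice}, iii), the direct image of $\A_S(n)$ on $S$ is locally free of rank $N$, commutes with base change, and generates $\A_S(n)$. Its local trivializations define local morphisms from $S$ to $\mathfrak Y^{\rm (s)s}$. They pull the universal family back to the given one, and on overlaps they differ by $\GL(H)$-valued functions. So a $\GL(H)$-invariant morphism $\mathfrak Y^{\rm (s)s}\lra Y$ defines a natural transformation $\ul{\rm M}(\varrho)^{\rm (s)s}_P\lra h_Y$. Evaluation on the universal family is inverse to this construction.

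The quotient morphisms thus yield $\vartheta^{\rm ss}$ and $\vartheta^{\rm s}$, and both are universal among natural transformations to schemes. This proves assertion 1. The $\GL(H)$-orbits in $\mathfrak Y^{\rm s}$ are the isomorphism classes of stable honest singular principal $G$-bundles with Hilbert polynomial $P$. So $\vartheta^{\rm s}$ is also bijective on $\C$-valued points, which proves assertion 2.\qed

\end{document}
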